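\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Height functions and hyperbolic structures on alternating tiling links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adams, Calderon and Mayer that the complement of an alternating $k$-uniform tiling link is assembled from symmetric hyperbolic bipyramids, one for each tile. One argument covers tilings of $\mathbb{S}^2$, $\mathbb{E}^2$ and $\mathbb{H}^2$, with or without bigons. When the tiling is placed on the sphere at infinity of $\mathbb{H}^3$, all the gluing maps preserve a single proper $1$-Lipschitz function. This rules out shearing and gives completeness without any analysis of the cusps.
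\end{abstract}


\maketitle

\section{Introduction}

Finding the hyperbolic structure on a link complement usually means solving gluing equations numerically. For a few families of links, the structure can instead be read from a diagram.

In \cite{AR}, Aitchison and Reeves do this for alternating links in $S^3$ coming from Archimedean solids, by gluing two ideal polyhedra with regular faces. Champanerkar, Kofman and Purcell \cite[Theorem 3.5]{CKP} treat the links in the thickened torus that come from Euclidean tilings, by maximizing volume over angle structures. Independently, Adams, Calderon and Mayer \cite{ACM} treat tilings by regular polygons in all three geometries. Their main theorem \cite[Theorems 1 and 4.4]{ACM}, on which the later papers \cite{KK} and \cite{FKK} rely, is the following.

\begin{maintheorem}[cf.\ Theorem \ref{thm:structure}]\label{mainthm}
The complete hyperbolic structure on the complement of an alternating $k$-uniform tiling link is obtained by gluing symmetric bipyramids. Each tile with $n$ sides and interior angle $\alpha$ contributes one $n$-bipyramid, with dihedral angle $\alpha$ at its vertical edges and $\pi-\alpha$ at its equatorial edges.
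\end{maintheorem}

The proof in \cite{ACM} starts from bipyramids with these angles and verifies that they fit. It compares their faces in each of the three geometries, and it follows the meridians and longitudes through a tiling of the cusps by rhombi, once without bigons and once with them. It then deals in turn with finite apexes, ideal apexes and geodesic boundary.

Our proof needs none of these steps. We place the tiling on the sphere at infinity, where its vertices span a polyhedron $P$, and we glue two copies of $P$ by rotating each face. The rotations are isometries of the tiled sphere or plane, so they preserve a \emph{height function} $t$: the distance from a point, a horosphere or a plane of $\mathbb{H}^3$. Since $t$ is proper, no edge can be glued to itself by a translation. Since $t$ is also $1$-Lipschitz, the glued space is complete. What remains is a one-line angle sum, which also appears in \cite{ACM}. We prove the required topological decomposition as well. No hyperbolization theorem is used, and Mostow--Prasad rigidity serves only to show that the structure is unique.

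The closest precedent is the spherical construction of \cite{AR}. We know it through \cite{CKP} and through Gan \cite[\S3]{Gan}, who applies it to polyhedra whose face normals meet at a point. Here that point may also be ideal or ultra-ideal. Polyhedra such as $P$ are familiar from the work of Rivin \cite{Rivin} and Schlenker \cite{Schlenker}, and for right-angled tiling links Kaplan-Kelly \cite{KK} obtains $P$ as a consequence of Theorem \ref{mainthm}. Testing completeness with a proper Lipschitz function is classical (see \cite{Gordon}). Our contribution is the observation that one such function survives the gluing and replaces the verifications listed above. We do not revisit the volume density results of \cite{ACM}.

\para{Outline}
In Section \ref{sec:links} we define tiling links and cut their complements into two pieces. Section \ref{sec:polyhedra} gives these pieces a hyperbolic shape. In Section \ref{sec:gluing} we glue them back together and prove Theorem \ref{mainthm}.

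\section{Alternating tiling links}\label{sec:links}

This section is purely topological. We recall the links in question (Construction \ref{constr:link}) and decompose their complements (Lemma \ref{lem:decomp}).

\subsection{From a tiling to a link}

Let $\TT$ be an edge-to-edge tiling of $\XX\in\{\mathbb{S}^2,\mathbb{E}^2,\mathbb{H}^2\}$ by regular polygons. As Theorem \ref{mainthm} presupposes, each tile has at least three sides and interior angle less than $\pi$. The tiling is \emph{$k$-uniform} if its symmetry group is cocompact and has $k$ orbits of vertices. Let $\Gamma$ be a torsion-free group of symmetries of $\TT$ with compact quotient $S=\XX/\Gamma$. We treat each tile of $S$ as a polygon in its own right, even if some of its sides or corners coincide in $S$.

\begin{constr}[Tiling links \cite{ACM}]\label{constr:link}
Suppose that every vertex has valence $3$ or $4$, and that the $3$-valent vertices in $S$ are paired off by disjoint edges. Replace each of these edges by a bigon to get a $4$-valent graph $G\subset S$. An \emph{alternating tiling link} is a link $L\subset S\times[-2,2]$ with an alternating diagram whose underlying graph is $G$.

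We write $\Ext(L)$ for the complement of $L$, subject to the following \emph{boundary convention}. A boundary copy of $S$ is crushed to a point if $\XX=\mathbb{S}^2$, deleted if $\XX=\mathbb{E}^2$, and kept if $\XX=\mathbb{H}^2$.
\end{constr}

Direct each edge of $G$ from its undercrossing to its overcrossing. Incoming and outgoing edges alternate around each vertex, so the boundary of each face is a directed cycle. For a tile $F$ with $n$ sides, let $\rho_F$ be the rotation about its center through $2\pi/n$ in this direction.

\subsection{Decomposing the complement}

Let $V\subset S$ be the set of vertices, and put
\[Q=(S\times[0,1])\setminus(V\times\{1\}),\]
with the boundary convention applied to $S\times\{0\}$. The \emph{faces} and \emph{edges} of $Q$ are those of the tiling on $S\times\{1\}$.

The next lemma is the decomposition of Thurston \cite{Thurston} and Menasco \cite{Menasco}, extended to thickened surfaces in \cite{ACM,CKP,HP}. We prove it by cutting vertically along the diagram, in the spirit of \cite{Weeks,Adams}.

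\begin{lem}\label{lem:decomp}
The space $\Ext(L)$ is obtained from two copies $Q^-$ and $Q^+$ of $Q$ by gluing each face $F$ of $Q^-$ to the face $F$ of $Q^+$ by a homeomorphism that permutes sides and corners as $\rho_F$ does.

At a corner of $F$ with vertex $v$, the incoming side in $Q^-$ and the outgoing side in $Q^+$ both map homeomorphically onto an open arc $c_v$ that depends only on $v$. For $v\neq w$, we have $c_v=c_w$ exactly when $v$ and $w$ are paired.
\end{lem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=2.4,yscale=.6]
\fill[black!10] (0,2)--(0,-1)--(1,1)--(1,-1)--(2,1)--(2,-1)--(3,1)--(3,2)--cycle;
\draw (0,-2) rectangle (3,2);
\draw (1,-2)--(1,2) (2,-2)--(2,2);
\draw[line width=2pt] (0,-1)--(1,1) (1,-1)--(2,1) (2,-1)--(3,1);
\node[below] at (1,-2) {$u$};
\node[below] at (1.5,-2) {$e$};
\node[below] at (2,-2) {$v$};
\node[right] at (1,.3) {$c_u$};
\node[left] at (2,-.3) {$c_v$};
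\node at (1.55,.7) {$s_e$};
\end{tikzpicture}
\caption{The walls around a triangular face, unrolled. The link is drawn in bold, and the shaded region belongs to the upper half of the prism.}
\label{fig:walls}
\end{figure}

\begin{proof}
Position $L$ so that over each edge $e$ of $G$, directed from $u$ to $v$, it is the segment $s_e$ from $(u,-1)$ to $(v,1)$ in the \emph{wall} $e\times[-2,2]$. Put $c_v=\{v\}\times(-1,1)$. The walls cut $S\times[-2,2]$ into prisms $F\times[-2,2]$, one for each face $F$ of $G$. The segments $s_e$ and the arcs $c_v$ form a sawtooth curve running once around each prism (Figure \ref{fig:walls}). Cut the prism into an upper and a lower half along a disk $\Sigma_F$ spanning this curve.

Removing $L$ deletes the disjoint arcs $s_e$ from the boundary of each half. We may shrink each deleted arc to a point without changing what is left. The part of the wall above $s_e$ then becomes a quadrilateral with two corners missing, whose sides are
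\[e\times\{2\},\qquad \{u\}\times(1,2],\qquad c_u,\qquad \{v\}\times(1,2].\]
So the upper half is a copy of the part of $Q$ over $F$, in which the face $F$ is $\Sigma_F\setminus L$ and its side $e$ is $c_u$. Regluing the upper halves along the walls gives a copy $Q^+$ of $Q$, for now with the faces of $G$. In the same way the lower halves give a copy $Q^-$, in which the side $e$ is $c_v$. Hence the arc over a corner of $F$ is the incoming side in $Q^-$ and the outgoing side in $Q^+$. Regluing along $\Sigma_F$ therefore advances the sides by one step, as $\rho_F$ does.

It remains to remove the bigons. If $F$ is a bigon with vertices $v$ and $w$, then $\Sigma_F\setminus L$ is a strip bounded by $c_v$ and $c_w$. These strips are embedded and disjoint, because the pairing edges are. Each has a neighborhood $\mathbb{R}\times D^2$ in which it is the product of $\mathbb{R}$ with an interior arc. Crushing an interior arc or a boundary arc of a disk leaves a disk, so crushing each strip to a line does not change the homeomorphism type of $\Ext(L)$ or of $Q^\pm$. It identifies $c_v$ with $c_w$ and turns each bigon back into an edge of the tiling.
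\end{proof}

\section{Hyperbolic pyramids}\label{sec:polyhedra}

In this section we introduce the height function, build a pyramid over each tile (Lemma \ref{lem:pyramid}), and assemble the pyramids into a hyperbolic model of $Q$ (Lemma \ref{lem:P}).

\subsection{The height function}

Let $g$ be the metric of $\XX$, and give $W=\XX\times J$ the metric $dt^2+f(t)^2g$, where $J$ and $f$ are as follows.
\[
\begin{array}{c|c|c|l}
\XX & J & f(t) & \text{the height } t\\ \hline
\mathbb{S}^2 & [0,\infty) & \sinh t & \text{distance from a point}\\
\mathbb{E}^2 & \mathbb{R} & e^t & \text{signed distance from a horosphere}\\
\mathbb{H}^2 & [0,\infty) & \cosh t & \text{distance from a plane}
\end{array}
\]
These are the usual polar, horospherical and Fermi coordinates. In the first two rows $W=\mathbb{H}^3$, where $\mathbb{S}^2\times\{0\}$ is read as one point. In the third, $W$ is a closed half-space of $\mathbb{H}^3$.

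In the Klein model, the geodesics $\{x\}\times J$ lie on lines through one point $a$, the \emph{apex}. It is respectively finite, ideal, or ultra-ideal with truncation plane $\partial W$. The planes through $a$ are those that lie over geodesics of $\XX$, and two of them meet at the same angle as the geodesics do. The endpoints at $t=+\infty$ identify $\XX$ with a subset of $\partial\mathbb{H}^3$, taking circles to circles. Finally, an isometry $\rho$ of $\XX$ extends to the isometry
\begin{equation}\label{eq:extend}
(x,t)\longmapsto(\rho(x),t)
\end{equation}
of $W$, which preserves height.

\subsection{Pyramids over tiles}

The vertices of a tile $F\subset\XX$ lie on a circle that is not a geodesic. As points of $\partial\mathbb{H}^3$, they therefore span an ideal polygon $\widehat F$ in a plane that lies in the interior of $W$ and misses $a$. Projection from $a$ is injective on $\widehat F$ and carries its sides to the sides of $F$. So $\widehat F$ is the graph of a continuous function $h\colon F\to(\inf J,+\infty]$, infinite exactly at the vertices. The region
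\[P(F)=\{(x,t)\in F\times J : t\le h(x)\}\]
is the pyramid with base $\widehat F$ and apex $a$, truncated if $a$ is ultra-ideal. By \eqref{eq:extend}, every symmetry of $F$ is a symmetry of $P(F)$.

In \cite{ACM}, the \emph{symmetric bipyramid} $B_n(\alpha)$ is defined as the union of $n$ congruent generalized tetrahedra around a common edge. Each has dihedral angle $2\pi/n$ at that edge, $\pi-\alpha$ at the opposite (\emph{equatorial}) edge, and $\alpha/2$ at the four remaining (\emph{vertical}) edges.

\begin{lem}\label{lem:pyramid}
If $F$ has $n$ sides and interior angle $\alpha$, then the double of $P(F)$ along $\widehat F$ is $B_n(\alpha)$.
\end{lem}

\begin{proof}
Adjacent lateral faces of $P(F)$ meet at angle $\alpha$. The dihedral angles along the base are equal by symmetry, and the three angles at an ideal vertex of the base sum to $\pi$. Each base angle is thus $(\pi-\alpha)/2$, and doubling makes it $\pi-\alpha$. Now cut the double along the half-planes from its axis through the vertices of $\widehat F$. These lie in planes of symmetry, so the pieces are $n$ congruent tetrahedra with the required angles.
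\end{proof}

Over an edge of the tiling, the graph of $h$ is the geodesic joining the two endpoints. So the functions $h$ of adjacent tiles agree, and they define a continuous function on $S$. Let
\[P=\{(x,t) : t\le h(x)\}\subset W/\Gamma\]
be the union of the pyramids over the tiles of $S$.

\begin{lem}\label{lem:P}
There is a homeomorphism $P\to Q$ taking each $\widehat F$ to the face $F$. The volume of $P$ is finite, and $t\colon P\to\mathbb{R}$ is proper and $1$-Lipschitz.
\end{lem}

\begin{proof}
For the homeomorphism, reparametrize the interval over each point of $S$. The volume is finite because $P$ consists of finitely many polyhedra, each spanned by finitely many finite and ideal vertices. The height is proper because $S$ is compact and $P$ is closed in $W/\Gamma$. It is $1$-Lipschitz because $|\nabla t|=1$.
\end{proof}

\section{The hyperbolic structure on a tiling link complement}\label{sec:gluing}

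We now carry out the gluing of Lemma \ref{lem:decomp} by isometries.

\begin{thm}\label{thm:structure}
Let $L$ be an alternating tiling link as in Construction \ref{constr:link}, and let the tiles $F_i$ of $S$ have $n_i$ sides and interior angles $\alpha_i$. Then gluing the bipyramids $B_{n_i}(\alpha_i)$ along their faces gives a complete hyperbolic structure of finite volume on
\[\Ext(L)=\bigsqcup_i B_{n_i}(\alpha_i)\,/\sim,\]
with totally geodesic boundary when $\XX=\mathbb{H}^2$. Up to isometry, it is the only such structure.
\end{thm}

\begin{proof}
Take two copies $P^-$ and $P^+$ of $P$. Let $N$ be the result of gluing each face $\widehat F$ of $P^-$ to the face $\widehat F$ of $P^+$ by the isometry $\rho_F$. Since $\rho_F$ is a symmetry of $P(F)$, the two copies of $P(F_i)$ join to form $B_{n_i}(\alpha_i)$ by Lemma \ref{lem:pyramid}.

Each $P^\pm$ is a region in the hyperbolic manifold $W/\Gamma$. So away from the equatorial edges, $N$ is already a hyperbolic manifold. When $\XX=\mathbb{H}^2$, its boundary consists of two copies of the totally geodesic surface $\partial W/\Gamma$. By \eqref{eq:extend} the gluing maps preserve height, so Lemma \ref{lem:P} gives a proper function
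\[t\colon N\to\mathbb{R}\]
that is $1$-Lipschitz along paths.

\para{Angle sums}
By Lemma \ref{lem:decomp}, the equatorial edges of the bipyramids correspond to the corners of the tiles, and a corner at $v$ gives an edge in the class $c_v$. If $v$ has valence $d$ and its corners have angles $\theta_1,\dots,\theta_d$, then these edges contribute a total dihedral angle of
\[\sum_{j=1}^d(\pi-\theta_j)=(d-2)\pi.\]
Each class comes from one $4$-valent vertex or from two $3$-valent vertices, so its angle sum is $2\pi$.

\para{No shearing}
Composing the gluing maps around an edge class gives an isometry of one edge, a complete geodesic, to itself. It fixes the two ends, since the corresponding map in Lemma \ref{lem:decomp} does, and so it is a translation. It also preserves $t$, which tends to $+\infty$ at both ends. Hence it is the identity.

The hyperbolic structure therefore extends across the equatorial edges. Moreover, $N$ and $\Ext(L)$ are glued from homeomorphic pieces in the same pattern, and in both of them every edge embeds. A homeomorphism $N\to\Ext(L)$ is obtained by matching the edges, extending over the faces by coning, and extending over $P^\pm\cong Q^\pm$ as a product.

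\para{Completeness}
Since $t$ is $1$-Lipschitz, it is bounded on any Cauchy sequence in $N$. Since $t$ is proper, the sequence stays in a compact set, and so it converges.

\para{Uniqueness}
By Mostow--Prasad rigidity \cite{Mostow,Prasad}, a homeomorphism between complete hyperbolic $3$-manifolds of finite volume without boundary is homotopic to a unique isometry. If $\Ext(L)$ has boundary, double two given structures and apply this to the identity map. The resulting isometry is unique, so it commutes with the doubling involution. It thus preserves the fixed surface and carries halves to halves.
\end{proof}

The description of the spherical case in \cite[Corollary 4.6]{ACM} can be read off from the construction.

\begin{coro}
The volume of $\Ext(L)$ is $\sum_i\vol(B_{n_i}(\alpha_i))=2\vol(P)$. When $\XX=\mathbb{S}^2$, the region $P$ is the convex ideal polyhedron spanned by the vertices of $\TT$.
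\end{coro}

\begin{proof}
Only convexity needs comment. The dihedral angle of $P$ between $\widehat F_i$ and $\widehat F_j$ is $\pi-(\alpha_i+\alpha_j)/2<\pi$, and a closed, connected, locally convex subset of $\mathbb{H}^3$ is convex.
\end{proof}

For example, the tetrahedral tiling has all $\alpha_i=2\pi/3$, so $P$ is the regular ideal tetrahedron. The octahedral tiling has all $\alpha_i=\pi/2$, so $P$ is the regular ideal octahedron. These give Thurston's structures on the complements of the figure-eight knot and the Borromean rings \cite{Thurston}.

\begin{thebibliography}{ACM20}

\bibitem[Ada17]{Adams}
C.~Adams, \emph{Bipyramids and bounds on volumes of hyperbolic links}, Topology Appl. \textbf{222} (2017), 100--114.

\bibitem[ACM20]{ACM}
C.~Adams, A.~Calderon, and N.~Mayer, \emph{Generalized bipyramids and hyperbolic volumes of alternating $k$-uniform tiling links}, Topology Appl. \textbf{271} (2020), 107045; arXiv:1709.00432.

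\bibitem[AR02]{AR}
I.~R. Aitchison and L.~D. Reeves, \emph{On Archimedean link complements}, J. Knot Theory Ramifications \textbf{11} (2002), 833--868.

\bibitem[CKP19]{CKP}
A.~Champanerkar, I.~Kofman, and J.~S. Purcell, \emph{Geometry of biperiodic alternating links}, J. London Math. Soc. (2) \textbf{99} (2019), 807--830.

\bibitem[FK24]{FKK}
D.~Futer and R.~Kaplan-Kelly, \emph{Arithmeticity and commensurability of links in thickened surfaces}, arXiv:2409.00490.

\bibitem[Gan20]{Gan}
H.-C. Gan, \emph{Alternating links with totally geodesic checkerboard surfaces}, arXiv:2005.07904.

\bibitem[Gor73]{Gordon}
W.~B. Gordon, \emph{An analytical criterion for the completeness of Riemannian manifolds}, Proc. Amer. Math. Soc. \textbf{37} (1973), 221--225.

\bibitem[HP20]{HP}
J.~A. Howie and J.~S. Purcell, \emph{Geometry of alternating links on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2349--2397.

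\bibitem[Kap22]{KK}
R.~Kaplan-Kelly, \emph{Right-angled links in thickened surfaces}, arXiv:2203.08963.

\bibitem[Men83]{Menasco}
W.~Menasco, \emph{Polyhedra representation of link complements}, Low-dimensional topology, Contemp. Math., vol.~20, Amer. Math. Soc., 1983, pp.~305--325.

\bibitem[Mos73]{Mostow}
G.~D. Mostow, \emph{Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies, vol.~78, Princeton Univ. Press, 1973.

\bibitem[Pra73]{Prasad}
G.~Prasad, \emph{Strong rigidity of $\mathbb{Q}$-rank $1$ lattices}, Invent. Math. \textbf{21} (1973), 255--286.

\bibitem[Riv94]{Rivin}
I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. (2) \textbf{139} (1994), 553--580.

\bibitem[Sch01]{Schlenker}
J.-M. Schlenker, \emph{Hyperbolic manifolds with polyhedral boundary}, arXiv:math/0111136.

\bibitem[Thu79]{Thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

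\bibitem[Wee05]{Weeks}
J.~R. Weeks, \emph{Computation of hyperbolic structures in knot theory}, Handbook of knot theory, Elsevier, 2005, pp.~461--480; arXiv:math/0309407.

\end{thebibliography}

\end{document}
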